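\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[left=30mm,top=37mm,right=30mm,bottom=37mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KK}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\AF}{\mathbb{A}}
\newcommand{\GA}{\mathbb{G}_{\mathrm{a}}}
\newcommand{\GM}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\GL}{GL}
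\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\trdeg}{tr.deg}

\begin{document}

\title[An elementary proof of the characterization of affine toric varieties]{An elementary proof of the characterization of \\ affine toric varieties by their automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{{\it Key words}: affine toric variety, abstract automorphism group, commuting automorphisms, slice.}

\begin{abstract}
D\'iaz, Liendo and Regeta determined which normal affine toric varieties can be recognized from their automorphism group among all irreducible affine varieties. In this paper we give a short and self-contained proof of their theorem. For a product of the affine line with a toric variety, we read the coordinate ring directly from the group of translations along the line. The proof uses neither the characterization of spherical varieties by Regeta and van Santen nor Margulis super-rigidity. It includes a short proof, over an uncountable field, of the theorem of Cantat, Regeta and Xie on families of commuting automorphisms.
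\end{abstract}

\maketitle

\section*{Introduction}

Throughout, the base field $\KK$ is algebraically closed, uncountable and of characteristic zero, and $\GA$ and $\GM$ are its additive and multiplicative groups. We call an irreducible affine variety toric if an algebraic torus acts on it with an open orbit. As in \cite{CLS11}, normality is not part of the definition.

The automorphism group of an affine variety can be regarded as an ind-group \cite{FK18} or merely as an abstract group, and in both cases one may ask whether it remembers the variety. For the abstract group, Cantat, Regeta and Xie gave a positive answer for the affine space \cite[Theorem~A]{CRX23}. Among normal varieties, the answer is positive for toric surfaces by Liendo, Regeta and Urech \cite[Theorem~1.3]{LRU23}, and for all toric varieties other than tori by Regeta and van Santen \cite[Corollary~D]{RvS21}, who also treat tori under a bound on the dimension \cite[Theorem~E]{RvS21}. The situation changes once non-normal varieties are allowed, as D\'iaz and Liendo showed for surfaces \cite[Theorem~4.5]{DL24}. The complete answer is the following theorem of D\'iaz, Liendo and Regeta.

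\begin{introthm}[{\cite[Theorem~A]{DLR23}}]\label{main}
The following statements hold for every normal affine toric variety $X$.
\begin{enumerate}
\item\label{main1} Suppose that $X$ is an algebraic torus. Then every irreducible affine variety $Y$ with $\dim Y\le \dim X$ and $\Aut(Y)\simeq\Aut(X)$ as abstract groups is isomorphic to $X$.
\item\label{main2} Suppose that $X\simeq\AF^1\times Z$ for an affine toric variety $Z$. Then every irreducible affine variety $Y$ with $\Aut(Y)\simeq\Aut(X)$ as abstract groups is isomorphic to $X$.
\item\label{main3} In all the remaining cases, there exist infinitely many pairwise non-isomorphic, non-normal, irreducible affine varieties $Y$ with $\Aut(Y)\simeq\Aut(X)$ as ind-groups.
\end{enumerate}
\end{introthm}

The purpose of this paper is to give a simpler proof. In \cite{DLR23}, statement \eqref{main2} is deduced from the main results of \cite{RvS21}, which in turn rest on \cite[Theorem~B]{CRX23}. These results say that an abstract isomorphism sends the acting torus to an algebraic torus with an open orbit in $Y$, and that it matches the Demazure roots after a twist by a field automorphism. The two semigroups are then compared through their roots. Statement \eqref{main1} relies on \cite{RvS21}, on the description of the automorphisms of rigid toric varieties and on Margulis super-rigidity. Statement \eqref{main3} relies on the fact that a toric singularity determines its cone and on a theorem of \cite{FK18} about normalization.

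We quote none of these results. For \eqref{main2}, write the coordinate ring of $X$ as $A[x]$. A commutator computation shows that the translations $x\mapsto x+a$, with $a\in A$, correspond to the translations along a single $\GA$-action on $Y$. This correspondence is additive, hence $\QQ$-linear, and so it preserves rational eigenvalues. One rational point of the torus is then enough to carry the grading of $A$ over to $Y$. We never have to show that the image of the torus is algebraic, to compute $\dim Y$, or to consider field automorphisms. For \eqref{main1}, a look at the elements of order two replaces super-rigidity. For \eqref{main3}, we keep the varieties constructed in \cite{DLR23} and replace the study of singularities by a remark on derivations.

The only property of abstract isomorphisms that we need comes from \cite[Theorem~B]{CRX23}, which we reprove in a few lines as Proposition~\ref{commuting}. Apart from this, we use only textbook facts on commutative algebra, toric varieties, locally nilpotent derivations and linear algebraic groups.

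\section{Preliminaries}

An affine domain is a finitely generated $\KK$-algebra $B$ that is an integral domain. Its automorphisms and derivations are $\KK$-linear, and we identify $\Aut(\spec B)$ with $\Aut(B)$ via $g\mapsto (g^{-1})^*$. Finite sets count as countable.

\subsection{Affine semigroups and Demazure roots}\label{sec-toric}

We refer to \cite[Chapter~1]{CLS11} for the following. An affine toric variety is the spectrum of a semigroup algebra $\KK[S]=\bigoplus_{m\in S}\KK\chi^m$, where $S$ is a finitely generated submonoid of a lattice $M\simeq\ZZ^r$ that generates $M$ as a group. It is a torus exactly when $S=M$. It is normal exactly when
\[
S=\{m\in M\mid \rho_1(m)\ge0,\dots,\rho_k(m)\ge0\}\,,
\]
where the $\rho_i\colon M\to\ZZ$ are the surjective homomorphisms defining the facets of the cone spanned by $S$.

Assume that $\KK[S]$ is normal and $S\ne M$, so that $k\ge1$. Choose $e\in M$ with $\rho_1(e)=-1$. After adding to $e$ a large multiple of a lattice point in the relative interior of the facet $\rho_1=0$, we also have $\rho_i(e)\ge0$ for all $i\ge2$. Such an $e$ is a Demazure root \cite{Dem70,Lie10}, and
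\begin{equation}\label{eq-root}
\delta(\chi^m)=\rho_1(m)\,\chi^{m+e}
\end{equation}
defines a non-zero locally nilpotent derivation of $\KK[S]$, homogeneous of degree $e\neq0$.

\subsection{Locally nilpotent derivations}\label{sec-lnd}

Let $B$ be an affine domain. We recall some standard facts, see \cite[Chapters~1 and~2]{Fre17}. An automorphism $g$ of $B$ is unipotent if $g-\id$ is locally nilpotent. The maps $\exp$ and $\log$ are mutually inverse bijections between locally nilpotent derivations and unipotent automorphisms, and they are compatible with conjugation. If $g$ and $g'$ are commuting unipotent automorphisms, then $gg'$ is unipotent and $\log(gg')=\log g+\log g'$. Every $\GA$-action is of the form $c\mapsto\exp(c\partial)$ with $\partial$ locally nilpotent.

Let $\partial\neq0$ be a locally nilpotent derivation of $B$, let $K$ be its kernel and let $F$ be the field of fractions of $K$. Inverting the non-zero elements of $K$ turns $B$ into a polynomial ring $F[s]$ on which $\partial=d/ds$. We set
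\[
I=K\cap\partial(B)\,,\qquad J=\{f\in F\mid f\,\partial(B)\subset B\}\,,\qquad U_\partial=\{\exp(f\partial)\mid f\in J\}\,.
\]
Then $I$ is a non-zero ideal of $K$, and $J$ is a $K$-module with $K\subset J$ and $IJ\subset B\cap F=K$. The group $U_\partial\subset\Aut(B)$ is isomorphic to $(J,+)$, so it is commutative, divisible and torsion-free. An element $s\in B$ with $\partial(s)=1$ is called a slice, and the slice theorem states that in this case $B$ is the polynomial ring $K[s]$.

The next lemma is essentially the one-dimensional case of the description of centralizers in \cite[Section~4]{RvS21}.

\begin{lemma}\label{centralizer}
Let $g\in\Aut(B)$ commute with $\exp\partial$. Then $g$ preserves $K$, $I$ and $J$, and
\[
g\exp(f\partial)g^{-1}=\exp(g(f)\partial)\quad\text{for all } f\in J\,.
\]
Moreover, $g\in U_\partial$ if and only if $g$ is the identity on $K$. In particular, $U_\partial$ is normal in the centralizer of $\exp\partial$, and it is a maximal commutative subgroup of $\Aut(B)$.
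\end{lemma}

\begin{proof}
The first assertion holds because $g$ commutes with $\partial$. The elements of $U_\partial$ are the identity on $K$. Conversely, if $g$ is the identity on $K$, it extends to an $F$-automorphism of $F[s]$ with $\partial(g(s))=1$. Hence $g(s)=s+f$ for some $f\in F$, that is, $g=\exp(f\partial)$. Since $f\partial=\log g$ preserves $B$, we have $f\in J$. Finally, an automorphism that centralizes $U_\partial$ is the identity on $J\supset K$ by the displayed formula, so it lies in $U_\partial$.
\end{proof}

\subsection{Families of commuting automorphisms}\label{sec-families}

We recall the ind-group structure of $\Aut(B)$, see \cite[Section~5]{FK18}. Fix generators $y_1,\dots,y_N$ of $B$ and let $B_{\le d}$ be the span of their monomials of degree at most $d$. Let $\Aut(B)_d$ be the set of those $g$ for which all the $g^{\pm1}(y_i)$ lie in $B_{\le d}$. These $2N$ elements identify $\Aut(B)_d$ with a closed subvariety of $(B_{\le d})^{2N}$, and $\Aut(B)$ is the increasing union of these varieties.

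We say that a map from a variety $V$ to a vector space is regular if it is a morphism into some finite-dimensional subspace. With this terminology, a map $V\to\Aut(B)$, $v\mapsto g_v$, is a morphism if and only if the maps $v\mapsto g_v^{\pm1}(f)$ are regular for every $f\in B$. We then call $(g_v)_{v\in V}$ a family of automorphisms.

The following result is due to Cantat, Regeta and Xie \cite[Theorem~B]{CRX23}, and it was extended to solvable groups in \cite{CKRvS26}. Both papers study the fibration of the variety by the orbits of the family. Here we count eigenvalues instead.

\begin{proposition}\label{commuting}
Let $V$ be an irreducible affine variety and let $(g_v)_{v\in V}$ be a family of pairwise commuting automorphisms of $B$ such that $g_{v_0}=\id$ for some $v_0\in V$. Then the group $G$ generated by the $g_v$ is a connected linear algebraic group acting algebraically on $\spec B$.
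\end{proposition}

\begin{proof}
There are only countably many invertible regular functions on $V$ with value $1$ at $v_0$. Indeed, by a classical argument of Rosenlicht, such a function is determined by its orders along the finitely many boundary divisors of a normal projective completion of the normalization of $V$.

Let $\Lambda\subset\End_\KK(B)$ be the linear span of $G$, which is a commutative algebra. Fix $f\in B$ and consider the algebra $Q=\Lambda/\Ann(f)$. As a vector space, $Q$ is isomorphic to $\Lambda f\subset B$, so the maps $V\to Q$ sending $v$ to the class of $g_v^{\pm1}$ are regular. Their images generate $Q$ and lie in a finite-dimensional subspace. Hence $Q$ is a finitely generated algebra.

A homomorphism of $\KK$-algebras $\lambda\colon Q\to\KK$ is determined by the function $v\mapsto\lambda(g_v)$, which is regular, invertible and equal to $1$ at $v_0$. Thus $\spec Q$ has countably many closed points. As $\KK$ is uncountable, Noether normalization shows that $Q\simeq\Lambda f$ is finite-dimensional.

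Applying this to the generators of $B$, we obtain a finite-dimensional $G$-stable subspace $W$ that generates $B$. Then $G$ is the subgroup of $\GL(W)$ generated by the image of a morphism $V\to\GL(W)$. Since $V$ is irreducible and the image contains the identity, this subgroup is closed and connected \cite[Section~7.5]{Hum75}.
\end{proof}

We apply the proposition to subgroups that equal their own centralizer, following the strategy of \cite{CRX23,RvS21}. The second corollary below is a special case of \cite[Corollary~B]{RvS21}.

\begin{corollary}\label{countable}
Let $H$ be a maximal commutative subgroup of $\Aut(B)$. The algebraic subgroups of $H$ isomorphic to $\GA$ or $\GM$ generate a subgroup $H^\circ$ of countable index in $H$.
\end{corollary}

\begin{proof}
Being its own centralizer, $H$ meets each $\Aut(B)_d$ in a closed subset. So $H$ is a countable union of irreducible affine varieties $V_i$. Pick $v_i\in V_i$. By Proposition~\ref{commuting}, the set $v_i^{-1}V_i$ generates a connected commutative linear algebraic group. In characteristic zero, such a group is a product of copies of $\GA$ and $\GM$. Hence $V_i\subset v_iH^\circ$.
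\end{proof}

\begin{corollary}\label{unipotent}
Let $R$ and $B$ be affine domains and let $\varphi\colon\Aut(R)\to\Aut(B)$ be a group isomorphism. Let $\delta$ be a locally nilpotent derivation of $R$ that is homogeneous of non-zero degree for some grading of $R$ by a lattice. Then $\varphi(\exp\delta)$ is unipotent.
\end{corollary}

\begin{proof}
We may assume $\delta\ne0$. By Lemma~\ref{centralizer}, the group $H=\varphi(U_\delta)$ is maximal commutative. It is torsion-free, so it contains no $\GM$, and all the elements of $H^\circ$ are unipotent. Since $H/H^\circ$ is countable, we have $\varphi(\exp c\delta)\in H^\circ$ for some $c\in\KK^*$. Finally, $\delta$ and $c\delta$ are conjugate under the torus that defines the grading.
\end{proof}

\section{Proof of Theorem A}

We begin with statement \eqref{main2}, and we keep the following notation up to Proposition~\ref{cylinder}. Let $A=\KK[S]$ be a normal semigroup algebra, let $B$ be an affine domain and let
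\[
\varphi\colon\Aut(A[x])\to\Aut(B)
\]
be a group isomorphism. For $a\in A$ and $c\in\KK^*$, we define $A$-automorphisms of $A[x]$ by
\[
u_a(x)=x+a\qquad\text{and}\qquad h_c(x)=cx\,.
\]
Thus $U=\{u_a\mid a\in A\}$ is the group $U_{d/dx}$. Let $C$ be the centralizer of $u_1$. By Lemma~\ref{centralizer} and a direct computation,
\begin{equation}\label{eq-relations}
gu_ag^{-1}=u_{g(a)}\ \text{ for all } g\in C\,,\qquad\text{and}\qquad h_cu_ah_c^{-1}=u_{a/c}\,.
\end{equation}
Corollary~\ref{unipotent}, applied to $d/dx$, gives $\varphi(u_1)=\exp\partial$ for a locally nilpotent derivation $\partial\ne0$ of $B$. We attach $K$, $F$, $I$ and $J$ to $\partial$ as in Section~\ref{sec-lnd}.

\begin{lemma}\label{translations}
We have $\varphi(U)=U_\partial$.
\end{lemma}

\begin{proof}
By Lemma~\ref{centralizer}, the group $H=\varphi^{-1}(U_\partial)$ is maximal commutative and is normal in $C$. Let $g\in H$ and $a\in A$, and set $b=g(a)-a$. The commutator $gu_ag^{-1}u_a^{-1}=u_b$ lies in $H$, so it commutes with $g$. This means that $g(b)=b$. The same argument for $a^2$ shows that $g$ fixes $g(a^2)-a^2=2ab+b^2$. Therefore
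\[
0=g(2ab+b^2)-(2ab+b^2)=2b^2\,,
\]
and $b=0$. So $g$ is the identity on $A$, and $g\in U$ by Lemma~\ref{centralizer}. We have shown that $H\subset U$, and the maximality of $H$ gives $H=U$.
\end{proof}

By Lemma~\ref{translations}, the formula $\varphi(u_a)=\exp(\theta(a)\partial)$ defines a bijection $\theta\colon A\to J$ with $\theta(1)=1$. It is additive, and therefore $\QQ$-linear. Applying $\varphi$ to \eqref{eq-relations} yields
\begin{align}
\varphi(g)\bigl(\theta(a)\bigr)&=\theta\bigl(g(a)\bigr)&&\text{for all } g\in C\,,\label{eq-C}\\
\varphi(h_c)\circ\theta(a)\partial\circ\varphi(h_c)^{-1}&=\theta(a/c)\,\partial&&\text{for all } c\in\KK^*\,.\label{eq-h}
\end{align}
We now encode the grading of $A$ in a single automorphism with rational eigenvalues. Let $q\colon M\to\QQ^*$ be an injective homomorphism, obtained for instance by sending a basis of $M$ to distinct primes. Define $t\in C$ by $t(x)=x$ and $t(\chi^m)=q(m)\chi^m$, and set $J_m=\theta(\KK\chi^m)$ for $m\in S$.

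\begin{lemma}\label{eigenspaces}
We have $J=\bigoplus_{m\in S}J_m$, and $J_m$ is the eigenspace of $\varphi(t)$ in $J$ for the eigenvalue $q(m)$. Each $J_m$ has dimension one over $\KK$. In particular, $J_0=\KK$.
\end{lemma}

\begin{proof}
Since $\theta$ is $\QQ$-linear, $J$ is the direct sum of the $\QQ$-vector spaces $J_m$, and by \eqref{eq-C} the map $\varphi(t)$ acts on $J_m$ as multiplication by $q(m)$. These numbers are pairwise distinct, so $J_m$ is the whole eigenspace. Hence it is a $\KK$-vector space. Its dimension is countable, because multiplication by a non-zero element of $I$ embeds $J$ in $B$.

By \eqref{eq-h}, the conjugations by the $\varphi(h_c)$ are commuting $\KK$-linear operators on $J_m\partial$ that permute its non-zero vectors transitively. So $J_m\partial$ is a simple module over a commutative $\KK$-algebra, and as such it is isomorphic to a field extension $E$ of $\KK$. We conclude with Amitsur's trick. Any $z\in E\setminus\KK$ would be transcendental, and the uncountably many elements $1/(z-c)$ with $c\in\KK$ would be linearly independent. Hence $E=\KK$.
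\end{proof}

The next lemma provides the factor $\AF^1$ of $\spec B$.

\begin{lemma}\label{slice}
We have $1\in I$, that is, $\partial$ has a slice.
\end{lemma}

\begin{proof}
Assume first that $S=M$. The subspace $I\subset J$ is non-zero and stable under $\varphi(t)$, so it contains a non-zero element $f$ of some $J_m$. Take a non-zero $f'\in J_{-2m}$. Then $ff'\in IJ\subset K$, and so $f^2f'\in I$. This element is fixed by $\varphi(t)$, hence it is a non-zero constant by Lemma~\ref{eigenspaces}.

Assume now that $S\ne M$. By \eqref{eq-h} and the $\QQ$-linearity of $\theta$, conjugation by $\varphi(h_2)$ sends $f\partial$ to $\frac12f\partial$ for every $f\in J$. Comparing with the case $f=1$, we see that $\varphi(h_2)$ is the identity on $K$. So it extends to an $F$-automorphism of $F[s]$, and the relation $\partial\circ\varphi(h_2)=2\varphi(h_2)\circ\partial$ shows that it sends $s$ to $2s+w$ for some $w\in F$. Replacing $s$ by $s+w$, we obtain
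\[
\varphi(h_2)(s)=2s\qquad\text{and}\qquad\varphi(u_1)(s)=s+1\,.
\]
Since $B$ is stable under $\varphi(h_2)$, it contains every term $f_is^i$ of each of its elements $\sum_i f_is^i$, where $f_i\in F$. Applying $\partial^i$ to this term, we find that
\begin{equation}\label{eq-coefficients}
\textstyle\sum_i f_is^i\in B\quad\text{implies}\quad f_i\in I\ \text{ for all } i\ge1\,.
\end{equation}

Extend the derivation $\delta$ in \eqref{eq-root} to $A[x]$ by $\delta(x)=0$. The automorphisms $\exp(P\delta)$ with $P\in\QQ[x]$ commute with each other. Their images under $\varphi$ are unipotent by Corollary~\ref{unipotent}, applied to each term of $P$. We may thus write $\varphi(\exp P\delta)=\exp D_P$, where $D_P$ depends $\QQ$-linearly on $P$. Since $\exp\delta\in C\setminus U$, Lemmas~\ref{translations} and~\ref{centralizer} provide $f\in K$ such that $b=D_1(f)$ is non-zero. Consider the $\QQ$-linear map
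\[
\mu\colon\QQ[x]\to B\,,\qquad \mu(P)=D_P(f)\,.
\]
Let $g$ be $h_2$ or $u_1$. Then $g$ conjugates $P\delta$ to $g(P)\delta$, so $\varphi(g)$ conjugates $D_P$ to $D_{g(P)}$. As $\varphi(g)$ fixes $f$, we get $\varphi(g)(\mu(P))=\mu(g(P))$. For $g=h_2$, this shows that $\mu(x^j)=b_js^j$ with $b_j\in F$ and $b_0=b$. For $g=u_1$, it gives
\[
b_j(s+1)^j=\mu\bigl((x+1)^j\bigr)=\sum_{i=0}^j\binom ji b_is^i\,,
\]
and setting $s=0$ yields $b_j=b$. Hence $bs^j\in B$ for all $j\ge0$.

The ideal of $B$ generated by the $bs^j$ is finitely generated, so $bs^N=\sum_{j<N}a_jbs^j$ for some $N\geq1$ and some $a_j\in B$. We cancel $b$ and compare the coefficients of $s^N$. This expresses $1$ as the sum over $j<N$ of the coefficient of $s^{N-j}$ in $a_j$. By \eqref{eq-coefficients}, we conclude that $1\in I$.
\end{proof}

\begin{proposition}\label{cylinder}
The $\KK$-algebras $B$ and $A[x]$ are isomorphic.
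\end{proposition}

\begin{proof}
By Lemma~\ref{slice}, the algebra $B$ is a polynomial ring in one variable over $K$, and $J=K$ because $IJ\subset K$. By Lemma~\ref{eigenspaces}, the domain $K$ is then the direct sum of the lines $J_m$ with $m\in S$, and their description as eigenspaces gives $J_mJ_{m'}\subset J_{m+m'}$.

Let $\Gamma\subset F^*$ be the group of quotients of non-zero homogeneous elements of $K$. The degree is a surjective homomorphism $\Gamma\to M$ with kernel $\KK^*$, and its fiber over $m\in S$ is $J_m\setminus\{0\}$. Since $M$ is free, there is a homomorphic section $\sigma\colon M\to\Gamma$. Then $\chi^m\mapsto\sigma(m)$ defines an isomorphism of $\KK$-algebras $A\to K$.
\end{proof}

\begin{remark}
The normality of $A$ served only to produce the derivation $\delta$. Hence Proposition~\ref{cylinder} also holds for every non-normal $A=\KK[S]$ that has a non-zero locally nilpotent derivation, homogeneous of non-zero degree.
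\end{remark}

We turn to statement \eqref{main3}. Let $X=\spec R$, with $R=\KK[S]$, be a normal affine toric variety that is neither a torus nor a product of $\AF^1$ with an affine toric variety. The units of $R$ are scalar multiples of monomials. Thus
\[
R=R_0\oplus\pp\,,
\]
where $R_0$ is the subalgebra spanned by the units and $\pp$ is the ideal spanned by the non-invertible monomials. We have $\pp\ne0$ since $S\ne M$.

\begin{lemma}\label{ideal}
The ideal $\pp$ is the largest proper ideal of $R$ that is stable under all derivations. In particular, it is stable under $\Aut(R)$.
\end{lemma}

\begin{proof}
An ideal that is stable under the derivations $\chi^m\mapsto\rho(m)\chi^m$, for all homomorphisms $\rho\colon M\to\ZZ$, is spanned by monomials. If it is proper, it is therefore contained in $\pp$.

Suppose that some derivation $\xi$ does not preserve $\pp$. Every derivation of $R$ is a finite sum of homogeneous ones, so we may take $\xi$ homogeneous. Then $\xi(\chi^e)$ is a unit for some $\chi^e\in\pp$. Dividing $\xi$ by this unit, we may assume that $\xi(\chi^e)=1$, so that $\xi$ has degree $-e$. Since $-e\notin S$, one of the forms $\rho_i$ in Section~\ref{sec-toric} satisfies $\rho_i(e)>0$. As $\rho_i\ge0$ on $S$, the derivation $\xi$ is locally nilpotent, and the slice theorem gives $R=(\ker\xi)[\chi^e]$. The algebra $\ker\xi\simeq R/(\chi^e)$ is finitely generated and spanned by monomials, so its spectrum is toric. This contradicts the assumption on $X$.
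\end{proof}

For $l\ge1$, we let $R_l=R_0\oplus\pp^l$. These are the subalgebras used in \cite[Section~2]{DLR23}, where they are described in terms of Hilbert bases.

\begin{proposition}\label{non-normal}
The algebras $R_l$ with $l\ge2$ are pairwise non-isomorphic, non-normal affine domains, and restriction is an isomorphism of ind-groups $\Aut(R)\to\Aut(R_l)$.
\end{proposition}

\begin{proof}
The algebra $R_l$ contains the $l$-th power of every monomial of $R$. So $R$ is a finite $R_l$-module, and $R_l$ is finitely generated by the Artin--Tate lemma. It also contains the non-zero ideal $\pp^l$ of $R$, so both algebras have the same field of fractions. Hence $R$ is the normalization of $R_l$. By Krull's intersection theorem, the inclusions $R=R_1\supset R_2\supset\cdots$ are strict, and so $R_l$ is not normal for $l\ge2$.

Every isomorphism $R_l\to R_{l'}$ extends uniquely to an automorphism of the normalization $R$, and every automorphism of $R$ maps $R_l$ onto itself by Lemma~\ref{ideal}. It follows that $R_l\simeq R_{l'}$ only if $l=l'$, and that restriction is a group isomorphism $\Aut(R)\to\Aut(R_l)$.

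It remains to see that both groups have the same families. A family of automorphisms of $R$ clearly restricts to a family for $R_l$. Conversely, let $(g_v)_{v\in V}$ be a family for $R_l$ and extend each $g_v$ to $R$. Write a given non-zero $f\in R$ as $a/b$ with $a,b\in R_l$, so that
\[
g_v(b)\,g_v(f)=g_v(a)\,.
\]
The exponents in the Laurent polynomials $g_v(a)$ and $g_v(b)$ are bounded independently of $v$. The highest and the lowest exponent of each variable are additive in products, so all the $g_v(f)$ lie in one finite-dimensional subspace $W\subset R$. The displayed equation is then a linear system with coefficients regular in $v$, and $g_v(f)$ is its only solution in $W$. By Cramer's rule, $v\mapsto g_v(f)$ is regular. The same argument applies to $g_v^{-1}$.
\end{proof}

We finally treat the algebraic torus. As in \cite[Section~2]{DLR23}, the inversion of the torus is used to show that a semigroup of weights is a group.

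\begin{proposition}\label{torus}
Let $T=\GM^n$ and let $B$ be an affine domain of dimension at most $n$. If there is a group isomorphism $\varphi\colon\Aut(T)\to\Aut(B)$, then $\spec B\simeq T$.
\end{proposition}

\begin{proof}
The case $n=0$ is clear, so let $n\ge1$. In $\Aut(T)=T\rtimes\GL_n(\ZZ)$, the subgroup $T$ is normal and maximal commutative. The same then holds for $H=\varphi(T)$ in $\Aut(B)$.

Suppose that $B$ has a locally nilpotent derivation $\partial\ne0$. A divisible subgroup of $\GL_n(\ZZ)$ is trivial, since it has trivial image in each finite group $\GL_n(\ZZ/k\ZZ)$. Hence $U_\partial\subset H$, and $U_\partial=H$ by Lemma~\ref{centralizer}. This is impossible because $H$ has torsion. So $H$ contains no $\GA$. Being uncountable, it contains a $\GM$ by Corollary~\ref{countable}.

An algebraic torus $D\subset\Aut(B)$ of dimension $d$ defines a grading $B=\bigoplus_{m\in\ZZ^d}B_m$, and the monoid $\Sigma=\{m\mid B_m\ne0\}$ generates the group $\ZZ^d$. Non-zero homogeneous elements with linearly independent degrees are algebraically independent over $B_0$, so
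\begin{equation}\label{eq-dimension}
d+\trdeg_\KK B_0\le n\,.
\end{equation}
We can therefore choose a torus $D\subset H$ of maximal dimension $d\ge1$. The product of two commuting tori is a torus, so $D$ contains every torus in $H$ and is normal in $\Aut(B)$. Consequently, the $2$-torsion of $\varphi^{-1}(D)$ is a $\GL_n(\ZZ)$-stable subgroup of order $2^d$ in the $2$-torsion $(\ZZ/2\ZZ)^n$ of $T$. Since $\GL_n(\ZZ)$ is transitive on the non-zero elements of $(\ZZ/2\ZZ)^n$, we get $d=n$. Now \eqref{eq-dimension} gives $B_0=\KK$.

The element $-\id\in\GL_n(\ZZ)$ conjugates every element of $T$ to its inverse. So $\varphi(-\id)$ does the same on $D$, and it maps $B_m$ onto $B_{-m}$. Hence $\Sigma=-\Sigma$, that is, $\Sigma=\ZZ^n$. From $0\ne B_mB_{-m}\subset\KK$ we see that all non-zero homogeneous elements are invertible and that each $B_m$ is a line. Choosing non-zero homogeneous elements $f_1,\dots,f_n$ whose degrees form a basis of $\ZZ^n$, we find that $B$ is the Laurent polynomial ring $\KK[f_1^{\pm1},\dots,f_n^{\pm1}]$.
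\end{proof}

The three propositions together give the theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
Statement \eqref{main1} is Proposition~\ref{torus} for $B=\KK[Y]$. In statement \eqref{main2}, the variety $Z$ is normal because $X$ is, so Proposition~\ref{cylinder} applies to $A=\KK[Z]$ and $B=\KK[Y]$. For statement \eqref{main3}, we take the varieties $Y=\spec R_l$ with $l\ge2$ from Proposition~\ref{non-normal}.
\end{proof}

\end{document}
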